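\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\inte}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A note on Florit-Ziller's graph manifold conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ricci flow, nullity, Ricci rank, splitting theorem, graph manifold}
\subjclass[2020]{Primary 53C20; Secondary 53E20, 53C24}

\begin{abstract}
Florit and Ziller conjectured that a closed manifold $M^n$ of conullity at most two, with nonnegative or nonpositive scalar curvature, is a geometric graph manifold. We disprove this for both signs and prove the optimal replacement. If the scalar curvature is nonnegative, the universal cover splits off $\R^{n-3}$. If it is nonpositive, the same holds after cutting $M$ along finitely many flat hypersurfaces. The first statement follows from a rank invariant of the Ricci flow, which shows that a closed manifold with nonnegative curvature operator and Ricci rank $r$ has a Euclidean de Rham factor of codimension at most $3r/2$. This bound is sharp. We also answer a question of Gorodski and Guimar\~aes on the noncompact case.
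\end{abstract}
\maketitle

\section{Introduction}

Our starting point is the strong maximum principle of Hamilton \cite{Ham}.

\begin{thm}[Hamilton]\label{thm-ham}
Let $g(t)$, $t\in[0,T)$, solve the Ricci flow
\begin{equation}
\frac{\partial}{\partial t}g=-2\Ric
\end{equation}
on a closed manifold $M^n$, and let $g(0)$ have nonnegative curvature operator. Then so does every $g(t)$. For some $\delta>0$ and all $t\in(0,\delta)$, the image of the curvature operator is a parallel subbundle of $\Lambda^2$. It does not depend on $t$, once the tangent bundles are identified by Uhlenbeck's isometries.
\end{thm}

This subbundle is the holonomy algebra of $g(t)$, and one would like to read off its size from $g(0)$. Recall that the \emph{Ricci rank} of a metric is the maximum over $M$ of the rank of $\Ric$. For the K\"ahler-Ricci flow with bounded nonnegative bisectional curvature, Yu \cite{Yu} proved that the Ricci rank is constant in time, and deduced Wu-Zheng's splitting conjecture for bounded curvature. His idea is that the Ricci form stays nonnegative and changes by an exact term. Liouville's theorem then forces it to remain zero on the complete flat leaves provided by Ferus \cite{Ferus}.

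In the Riemannian case the Ricci rank can jump (Remark \ref{rem-sharp}), but the same idea applies to another quantity. Let $\pr(g)$, the \emph{Pfaffian rank}, be the largest rank of a $2$-form lying in the image of the curvature operator at some point.

\begin{thm}\label{thm-rank}
In the setting of Theorem \ref{thm-ham}, $\pr(g(t))=\pr(g(0))$ for all $t\in[0,T)$.
\end{thm}

This yields a Riemannian counterpart of the splitting theorem of Howard-Smyth-Wu \cite{HSW}.

\begin{thm}\label{thm-split}
Let $M^n$ be a closed manifold with nonnegative curvature operator and Ricci rank $r$. Let $\R^l\times N_1\times\cdots\times N_p$ be the de Rham decomposition of its universal cover. Then either $N_i$ has Ricci rank $\dim N_i$, or it is diffeomorphic to an odd-dimensional sphere and has Ricci rank $\dim N_i-1$. In particular, $l\geq n-3r/2$.
\end{thm}

For even-dimensional factors this can also be seen from the Gauss-Bonnet formula (compare \cite{BK}). The new case is that of odd-dimensional spheres, where the Euler characteristic gives no information.

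The \emph{nullity} at $x$ is the space $\{v\in T_xM: R(v,\cdot)=0\}$, and its codimension is the \emph{conullity}. If the sectional curvature has one sign, the nullity equals $\ker\Ric$. A \emph{twisted cylinder} is a quotient of a product $L^2\times\R^{n-2}$, where the surface $L$ need not be complete. A \emph{geometric graph manifold} is a locally finite disjoint union of twisted cylinders, glued along disjoint compact totally geodesic flat hypersurfaces. The following conjecture appears in \cite{FZ1}.

\begin{conjecture}[Florit-Ziller]\label{conj}
A closed manifold of conullity at most two, with nonnegative or nonpositive scalar curvature, is a geometric graph manifold.
\end{conjecture}

Florit-Ziller proved that each component of the set of nonflat points is a twisted cylinder. For nonpositive curvature, the local splitting on the set of maximal Ricci rank was obtained earlier by Guler-Zheng \cite{GZ}. The difficulty is that there may be infinitely many cylinders, with an uncontrolled flat set between them. In \cite{FZ1} the conclusion of the conjecture is reached when the cylinders extend to a dense, locally finite family. In \cite{FZ2}, closed geometric graph manifolds with $\Scal\geq0$ are shown to be three-dimensional up to a Euclidean factor. Related results in dimension four are in \cite{Br,CRW}. We need no assumption on the flat set.

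\begin{thm}\label{thm-main}
Let $M^n$, $n\geq3$, be a closed manifold of conullity at most two.
\begin{enumerate}
\item If $\Scal\geq0$, the universal cover of $M$ is isometric to a product $\R^{n-3}\times Y^3$. This holds more generally for closed manifolds with nonnegative sectional curvature and Ricci rank at most three.
\item If $\Scal\leq0$, then $M$ can be cut along finitely many disjoint closed totally geodesic flat hypersurfaces so that the universal cover of each piece is isometric to a product $\R^{n-3}\times Y^3$.
\end{enumerate}
\end{thm}

Conjecture \ref{conj} would give $\R^{n-2}$ on each piece. The next result shows that $\R^{n-3}$ is the best possible.

\begin{thm}\label{thm-counter}
There are metrics of conullity at most two, one on $S^3$ with $\Scal\geq0$ and one on a closed hyperbolic $3$-manifold with $\Scal\leq0$, which are not geometric graph manifolds. Neither are their products with flat tori. So Conjecture \ref{conj} fails for both signs in every dimension $n\geq3$.
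\end{thm}

A hyperbolic $3$-manifold is not a graph manifold even topologically. This answers negatively the question in \cite{FZ1} whether a manifold with a complete finite volume metric of conullity at most two must carry some geometric graph manifold metric.

Gorodski-Guimar\~aes \cite{GG} asked whether a complete, simply connected, irreducible manifold can have constant conullity two and nonnegative sectional curvature. The answer is yes. In particular, the literal Riemannian version of Wu-Zheng's conjecture is false even for analytic metrics.

\begin{thm}\label{thm-open}
There is a complete irreducible real analytic metric on $\R^3$ with bounded nonnegative sectional curvature whose Ricci tensor has rank two everywhere.
\end{thm}

All manifolds are connected and all metrics are $C^\infty$.

\section{Proof of Theorem \ref{thm-rank} and Theorem \ref{thm-split}}

The role of the Ricci form in \cite{Yu} is played here by the powers of the curvature tensor. The formula for their variation goes back to Lovelock \cite{Lov}.

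\begin{proof}[Proof of Theorem \ref{thm-rank}]
We may assume that $M$ is oriented. Fix $k$ with $2\leq 2k\leq n$. At a point, write the curvature operator as $\sum_a\lambda_a\,\omega_a\otimes\omega_a$, where $\lambda_a>0$ and the $\omega_a$ are a basis of its image. Put
\[
R^k=\sum_{a_1,\dots,a_k}\lambda_{a_1}\cdots\lambda_{a_k}\,(\omega_{a_1}\wedge\cdots\wedge\omega_{a_k})\otimes(\omega_{a_1}\wedge\cdots\wedge\omega_{a_k}).
\]
This is a nonnegative operator on $\Lambda^{2k}$. By polarization, it vanishes exactly when $\omega^k=0$ for every $\omega$ in the image of the curvature operator.

In an orthonormal frame $e_i$, let $R^k_I\geq0$ be its diagonal entries, where $I\subset\{1,\dots,n\}$ and $|I|=2k$. Define a function $L_k$ and a symmetric tensor $G_k$ by
\[
L_k=\sum_IR^k_I,\qquad G_k(e_i,e_i)=\sum_{I\not\ni i}R^k_I .
\]
Then $0\leq G_k\leq L_k\,g$. Moreover, $\pr(g)<2k$ if and only if $\int_ML_k\,dv=0$.

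Let $\theta_t:(TM,g(t))\to V$ be Uhlenbeck's isometries onto a fixed Euclidean bundle, so that $\dot\theta=-\theta\circ\Ric$. The Levi-Civita connection becomes a metric connection $D$ on $V$, with curvature $\Omega$. We regard $\theta$ and $\Omega$ as differential forms with values in $\Lambda^*V$, and trivialize $\Lambda^nV$. Then
\[
L_k\,dv=c\,\theta^{n-2k}\Omega^k
\]
for a constant $c=c(n,k)$. We have $D\theta=0$, $D\Omega=0$ and $\dot\Omega=D\alpha$, where $\alpha=\dot D$. Hence the variation of $\Omega^k$ contributes an exact form. In a frame diagonalizing $\Ric$, the variation of $\theta^{n-2k}$ contributes $-\sum_IR^k_I\sum_{i\notin I}\Ric(e_i,e_i)\,dv$. Therefore
\begin{equation}\label{eqn-lovelock}
\frac{\partial}{\partial t}(L_k\,dv)=-\langle G_k,\Ric\rangle\,dv+\text{an exact form}.
\end{equation}

Put $m(t)=\int_ML_k\,dv$. Since $0\leq\langle G_k,\Ric\rangle\leq\Scal\cdot L_k$, we get $-Cm\leq m'\leq0$ on each compact time interval. So $m(t)=0$ if and only if $m(0)=0$. As $k$ is arbitrary, the theorem follows.
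\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-split}]
By the Cheeger-Gromoll theorem, each $N_i$ is compact. Run the Ricci flow on one of them, say $N$, of dimension $d\geq2$. Let $\mathfrak h$ be the subbundle in Theorem \ref{thm-ham}. By the Ambrose-Singer theorem, it is the holonomy algebra of $g(t)$ for $0<t<\delta$. Letting $t\to0$, we see that $\mathfrak h$ is parallel for $g(0)$ and contains the image of its curvature operator. So $\mathfrak h$ contains the holonomy algebra of $g(0)$, and acts irreducibly.

By Berger's classification \cite[Chapter 10]{Bes}, either $\mathfrak h$ is $\mathfrak{so}(d)$ or $\mathfrak u(d/2)$, or $g(t)$ is Einstein for all $t\in(0,\delta)$. In the Einstein case $g(0)$ is Einstein too. It is nonnegatively curved and not flat, so its Ricci rank is $d$.

In the other cases $\pr(g(t))=2\lfloor d/2\rfloor$, so $\pr(g(0))=2\lfloor d/2\rfloor$ by Theorem \ref{thm-rank}. Every form in the image of the curvature operator vanishes on the nullity. Thus the Ricci rank of $g(0)$ is at least $2\lfloor d/2\rfloor$. If it is less than $d$, then $d$ is odd and $\mathfrak h=\mathfrak{so}(d)$. In that case $g(t)$ has positive curvature operator, and $N$ is diffeomorphic to a sphere by \cite{BW}.

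The Ricci rank is additive in products, and $d\leq\frac32(d-1)$ for $d\geq3$. This gives the bound on $l$.
\end{proof}

\begin{rem}\label{rem-sharp}
The exceptional case occurs in every odd dimension. Let $C$ be a rotationally symmetric plane of nonnegative curvature which is a flat cylinder where the radius $s$ is at least $1$. Let $\varphi$ be a smooth convex function that vanishes exactly on $(-\infty,1]$. The hypersurface $\{\sum_i\varphi(s_i)=1\}$ in $C^{k+1}$ is convex and diffeomorphic to $S^{2k+1}$. By the Gauss equation, its curvature operator is nonnegative. At each of its points some $s_i$ exceeds $1$, and the corresponding circle splits off locally. So its Ricci rank is $2k$. Products of such metrics on $S^3$ with flat tori give $l=n-3r/2$.
\end{rem}

\section{Proof of Theorem \ref{thm-main}}

Part (1) is a consequence of Theorem \ref{thm-split}. For part (2) we use the other half of Yu's argument, the Liouville property of complete flat leaves, with convex functions in place of plurisubharmonic ones.

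\begin{proof}[Proof of Theorem \ref{thm-main} (1)]
In either situation, the curvature tensor at each point is that of a product of a nonnegatively curved $3$-manifold with a flat space. So the curvature operator is nonnegative, and $r\leq3$. In Theorem \ref{thm-split} each $N_i$ has Ricci rank at least $2$, and at least $4$ if $\dim N_i\geq4$. Hence there is at most one such factor, and its dimension is at most three.
\end{proof}

For the rest of the section, $M=X/\Gamma$ is as in part (2), with $X$ simply connected. The sectional curvature is nonpositive. We may assume that $n\geq4$ and that $M$ is not flat. We use freely the flat torus theorem and the solvable subgroup theorem \cite[Chapter II.7]{BH}.

A \emph{flat} is a totally geodesic copy of a Euclidean space in $X$, and a \emph{wall} is a flat of dimension $n-1$. A flat is \emph{periodic} if its stabilizer in $\Gamma$ acts cocompactly on it. The union $P(H)$ of the flats parallel to a flat $H$ is closed and convex, and splits isometrically with $H$ as a factor. Bounded convex functions on $\R^k$ are constant, which gives:
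\begin{enumerate}
\item[(L)] If a flat lies within bounded distance of a closed convex set, its distance to that set is constant.
\end{enumerate}

By \cite[Theorem A]{FZ1}, each component of the set of nonflat points of $M$ is a twisted cylinder. So each component of the set of nonflat points of $X$ is a union of mutually parallel $(n-2)$-flats tangent to the nullity. We call these flats \emph{leaves}.

\begin{lem}\label{lem-leaves}
\begin{enumerate}
\item[(a)] Suppose that $P(H)$ has nonempty interior and meets a leaf $F$. Then $F$ contains a flat parallel to $H$, and $F\subset\inte P(H)$. In particular, $R=0$ on $\partial P(H)$.
\item[(b)] A leaf that meets a wall lies in it.
\item[(c)] Two leaves within bounded distance of a wall, and in the same closed half-space bounded by it, are parallel.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The directions of $H$ are parallel on $P(H)$, so they lie in the nullity there. Hence the flat parallel to $H$ through a point of $F\cap P(H)$ lies in $F$. It follows that $P(H)\supset P(F)$, which is a neighborhood of $F$.

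(b) By the Gauss and Codazzi equations, $R(u,v)=0$ for $u,v$ tangent to a wall. If a nullity vector were transverse to the wall, $R$ would vanish at that point.

(c) By (L), the leaves $F_1,F_2$ are at constant distances $s_1\leq s_2$ from the wall $E$. They project to hyperplanes of $E$. If they are not parallel, these hyperplanes have a common point $p$. The perpendicular from $p$ to $F_2$ lies in $P(F_2)$ and meets $F_1$. By (a), $F_1$ is parallel to $F_2$ after all.
\end{proof}

We use the decomposition theorem of Leeb-Scott \cite{LS}. It cuts $M$ along finitely many disjoint closed totally geodesic flat hypersurfaces into Seifert pieces and codimension-one atoroidal pieces. The Seifert pieces are locally Riemannian products of their flat $(n-2)$-dimensional fibers with a surface. Every totally geodesic immersion of a closed flat $(n-1)$-manifold either lies in a Seifert piece or is homotopic to a cover of a cutting hypersurface.

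So it suffices to treat an atoroidal piece. Let $X_0\subset X$ be its universal cover, a closed convex set bounded by disjoint walls. Then:
\begin{enumerate}
\item[$(*)$] A periodic wall that meets $\inte X_0$ is parallel to a boundary wall of $X_0$.
\end{enumerate}
Indeed, it is parallel to a lift $E_1$ of a cutting hypersurface. Some boundary wall of $X_0$ meets the flat slab between the two. That wall is equal to $E_1$ or disjoint from it, so it is parallel to $E_1$.

By a \emph{cylinder} we mean a component of the set of nonflat points of $X$ that do not lie over the cutting hypersurfaces. By Lemma \ref{lem-leaves}(b), a cylinder is the product of a leaf with a surface. So if it contains a ball $B(z,\rho)$, it contains the $\rho$-neighborhood of the leaf through $z$.

\begin{lem}\label{lem-hull}
Let $W$ be a cylinder, $F\subset W$ a leaf, and $\Lambda\subset\Gamma$ the stabilizer of $W$. Then $\Lambda$ contains a free abelian group $A$ of finite rank, centralized by a subgroup of finite index in $\Lambda$, such that $F$ lies within bounded distance of an orbit of $A$.
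\end{lem}

\begin{proof}
Let $L$ be the closure, in the isometry group of $W$, of the group generated by $\Lambda$ and the translations $\R^{n-2}$ along the leaves. It is a Lie group acting properly on $W$. The subgroup $\R^{n-2}$ is normal and $\Lambda$ is discrete. By Auslander's theorem \cite[Theorem 8.24]{Rag}, the identity component $L^0$ is solvable.

Choose $\rho$ such that $W$ contains the $2\rho$-neighborhood of $F$. As $M$ is compact, there are finitely many $z_i\in F$ such that each point of $F$ is within $\rho$ of some $\gamma z_i$ with $\gamma\in\Gamma$. Such a $\gamma$ maps $z_i$ into $W$, so it lies in $\Lambda$. Hence $F\subset\Lambda K$ for a compact set $K\subset W$. Then $Lz_1\subset\Lambda K$, so $\Lambda\backslash L$ is compact.

Therefore $\Lambda\cap L^0$ is a cocompact lattice in $L^0$. It is finitely generated and solvable, hence virtually abelian. Let $A$ be a characteristic free abelian subgroup of finite index in it. Then $A$ is normal in $\Lambda$, so a subgroup of finite index centralizes it \cite[Theorem II.7.1]{BH}. Finally, $F\subset L^0z_1$.
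\end{proof}

The next lemma deals with infinitely many cylinders accumulating on one another. It is where the smoothness of the metric is essential.

\begin{lem}\label{lem-closing}
Let $F\subset\inte X_0$ be a leaf, let $A$ be as in Lemma \ref{lem-hull}, and suppose that $X_0\not\subset P(F)$. Then there is a leaf $F'\subset\inte X_0$, not parallel to $F$, whose cylinder $W'$ is invariant under a subgroup of $A$ of rank at least $n-3$.
\end{lem}

\begin{proof}
Write $P=P(F)$. Choose $x\in\partial P\cap\inte X_0$, and let $H$ be the flat through $x$ parallel to $F$. It lies in $\partial P$, so it meets no leaf. By (L), it lies in $X_0$.

We first show that $d(H,\partial X_0)>0$. Otherwise there are $z_i\in H$ and $a_i\in A$ such that $a_iz_i$ converges to a point $z\in P$ on a boundary wall $E_0$. The flat through $z$ parallel to $F$ lies in $X_0$ by (L), hence in $E_0$. By (L) again, $d(a_ix,E_0)=d(a_iz_i,E_0)\to0$. Since $A$ preserves $X_0$, this contradicts $x\in\inte X_0$.

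Let $s=d(\cdot,H)$. We work in a tube $\{s\leq s_0\}\subset\inte X_0$. Below, $c$ and $C$ denote positive constants independent of the small parameter $\tau$. Extend a parallel orthonormal frame $T_1,\dots,T_{n-2}$ of $H$ by parallel transport along the normal geodesics. These fields are orthogonal to $\nabla s$. Put
\[
\Phi=\big(R(\cdot,\cdot)T_1,\dots,R(\cdot,\cdot)T_{n-2}\big),\qquad \eta(\tau)=\sup_{s\leq\tau}|\Phi| .
\]
Each covariant derivative of $\Phi$ is bounded on the tube. Also $\Phi=0$ on $P$, which is the closure of its interior. So $\Phi$ vanishes to infinite order along $H$, and $\eta(\tau)=O(\tau^N)$ for every $N$. Integrating the Ricci identity along the normal geodesics gives
\begin{equation}\label{eqn-T}
|\nabla T_i|\leq C\eta(\tau)\quad\text{on }\{s\leq\tau\}.
\end{equation}
If $\eta(\tau)=0$ for some $\tau>0$, the $T_i$ are parallel near $H$ and $x\in\inte P$. Hence $\eta(\tau)>0$ for $\tau>0$.

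Let $\beta=1/(8n+8)$. We claim that there are arbitrarily small $\tau$ with
\begin{equation}\label{eqn-double}
\eta(\tau+\eta(\tau)^\beta)\leq2\eta(\tau).
\end{equation}
If not, take $\tau_0$ very small and set $\tau_{j+1}=\tau_j+\eta(\tau_j)^\beta$. As long as $\tau_j\leq2\tau_0$, the value of $\eta$ at least doubles at each step, so $\tau_{j+1}-\tau_0\leq C\eta(2\tau_0)^\beta\leq\tau_0$. Thus $\tau_j\leq2\tau_0$ for all $j$, while $\eta(\tau_j)\to\infty$. This is impossible.

Fix a small $\tau$ satisfying \eqref{eqn-double}, and write $\eta=\eta(\tau)$ and $\rho=\eta^\beta$. Choose $z$ with $s(z)\leq\tau$ and $|\Phi(z)|\geq\eta/2$. We have $|\Phi|\leq2\eta$ on $B(z,\rho)$. Interpolation with the derivatives of order $N=8n+8$ gives
\[
|\nabla\Phi|\leq C(\eta/\rho+\rho^{N-1})=2C\eta/\rho\quad\text{on }B(z,\rho/2).
\]
So $\Phi\neq0$ on $B(z,c_0\rho)$ for a fixed $c_0>0$. This ball lies in a cylinder $W'$. Therefore $W'$ contains the $c_0\rho$-neighborhood of the leaf $F'$ through $z$. Since $z\notin P$, the leaf $F'$ is not parallel to $F$.

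For $v$ tangent to $F'$, let
\[
Q(v)=|v|^2-\sum_i\langle v,T_i\rangle^2
\]
be the squared length of the projection of $v$ to the $2$-plane orthogonal to the $T_i$. By \eqref{eqn-T} and \eqref{eqn-double}, the matrix of $Q$ in a parallel frame of $F'$ changes at rate at most $C\eta$ inside $\{s\leq\tau+\rho\}$. Let $\mu$ be its second largest eigenvalue. Since $\nabla s$ is a unit vector in that $2$-plane, $|\nabla(s|_{F'})|^2\geq\mu$.

Suppose that $\mu(z)>\eta^{1/2}$, and follow the downward gradient of $s|_{F'}$ from $z$ with unit speed. Up to length $2\eta^{-1/4}$ we have $\mu\geq\eta^{1/2}/4$, so $s$ decreases at rate at least $\eta^{1/4}/2$. The curve then reaches $H$, which is impossible.

Hence $Q\leq\eta^{1/2}$ on the unit vectors of an $(n-3)$-dimensional subspace of $T_zF'$. Consider a geodesic from $z$ in such a direction. While it stays in $\{s\leq\tau+\rho\}$, and up to length $\eta^{-1/2}$, it satisfies $|s'|\leq Q^{1/2}\leq C\eta^{1/4}$. So the tube contains an $(n-3)$-dimensional disc in $F'$ of radius
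\[
\ell=c\rho\,\eta^{-1/4}.
\]

This disc contains at least $c\ell^{n-3}$ points at mutual distances at least $1$. The group $A$ moves each of them into a fixed compact set, which is covered by $C\rho^{-n}$ sets of diameter less than $c_0\rho$. So there are at least $c\ell^{n-3}\rho^n$ of these points $z_j$, and elements $a_j\in A$, with $d(a_jz_j,z_1)<c_0\rho$. The $a_j$ are distinct and have translation length at most $2\ell+1$. They preserve $W'$, because $a_jz_j\in W'$.

A subgroup of $A$ of rank at most $n-4$ has at most $C\ell^{n-4}$ elements of such length, where $C$ depends only on $A$. But $\ell\rho^n=c\eta^{-1/8}\to\infty$ as $\tau\to0$. This proves the lemma.
\end{proof}

\begin{lem}\label{lem-boundary}
Let $B\subset\Gamma$ be a nontrivial free abelian group of finite rank such that $P=\Min(B)$ has nonempty interior. Let $O$ be a component of $X\setminus P$. Then there is a periodic flat $E_O\subset P$ with one of the following properties.
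\begin{enumerate}
\item[(i)] The set $P$ lies within bounded distance of $E_O$.
\item[(ii)] The flat $E_O$ is a wall, $O$ lies in an open half-space $H^+$ bounded by it, and $P\cap H^+$ lies within bounded distance of $E_O$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be a flat on which $B$ acts as a lattice of translations. The action of $B$ on the cross-section of $P(H)$ fixes an open set, so it is trivial. Thus $P=P(H)$, and $R=0$ on $\partial P$ by Lemma \ref{lem-leaves}(a).

Let $f$ be the sum of the displacement functions of a basis of $B$. It is smooth and convex, and its critical set is its minimum set $P$. The centralizer $Z$ of $B$ acts cocompactly on each sublevel set of $f$. This is because only finitely many conjugates of the basis have bounded displacement on a fundamental domain of $\Gamma$.

Let $G$ be the stabilizer of $O$ in $Z$, and for $\epsilon>0$ put
\[
S_\epsilon=\big(O\cap\{f=\min f+\epsilon\}\big)/G .
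\]
By the gradient flow, these are mutually diffeomorphic closed connected manifolds, and $G$ is a quotient of their fundamental group. Nearest point projection gives a $1$-Lipschitz map of $S_1$ onto $S_\epsilon$ for $\epsilon<1$, so their diameters are bounded. By convexity and the Gauss equation, their sectional curvatures are at least $-o(1)$ as $\epsilon\to0$. By the theorem of Fukaya-Yamaguchi \cite{FY} on almost nonnegative curvature, $G$ is virtually nilpotent. Hence it is virtually abelian.

A subgroup of finite index in $G$ therefore acts cocompactly on a flat $E_O\subset P$. The boundary $\partial O$ lies in a closed $D$-neighborhood $N$ of $E_O$ for some $D$. Each component of $X\setminus N$ is thus contained in $O$ or disjoint from it. Also, $O$ contains points arbitrarily far from $P$. If $\dim E_O\leq n-2$, then $X\setminus N$ is connected and (i) holds. Otherwise $E_O$ is a wall and $O$ lies on one side $H^+$ of it. Then $H^+\setminus N\subset O$, which gives (ii).
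\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} (2)]
If $X_0$ is flat, it is a convex Euclidean domain bounded by disjoint hyperplanes, and we are done. Otherwise choose a leaf $F\subset\inte X_0$. If $X_0\subset P(F)$, then by (L) it is a union of flats parallel to $F$, so it splits off $\R^{n-2}$.

In the remaining case, let $A$, $F'$ and $W'$ be as in Lemma \ref{lem-closing}. Then:
\begin{enumerate}
\item[$(**)$] $F\cup F'$ does not lie within bounded distance of any periodic flat.
\end{enumerate}
For flats of dimension at most $n-2$, this holds because $F$ and $F'$ are not parallel. For a periodic wall, we may assume by $(*)$ that it misses $\inte X_0$, and then Lemma \ref{lem-leaves}(c) applies.

Let $A'$ be the group given by Lemma \ref{lem-hull} for $W'$. Choose a subgroup $B\subset A$ of rank $n-3$ that preserves $W'$, centralizes $A'$ and preserves the orientation. The abelian groups $A$ and $BA'$ preserve $X_0$. So they act as lattices of translations on flats $E,E'\subset X_0$. The leaves $F$ and $F'$ lie within bounded distance of $E$ and $E'$ respectively. Hence $E$ and $E'$ have dimension $n-2$ or $n-1$, and by $(**)$ neither contains the other. Both lie in $P=\Min(B)$. Let $H\subset E$ be a flat on which $B$ acts as a lattice.

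We claim that $P$ has nonempty interior. If $E$ or $E'$ is a wall, this follows from convexity. Otherwise $E$ is parallel to $F$, so $P(H)\supset P(F)$ has nonempty interior, and its cross-section is three-dimensional. The group $B$ acts on this cross-section preserving the orientation. It fixes the two distinct lines given by $E$ and $E'$, hence a convex set of dimension at least two. So it acts trivially, and $P=P(H)$. This proves the claim.

Next we show that $X_0\subset P$. Suppose that a component $O$ of $X\setminus P$ meets $X_0$, and apply Lemma \ref{lem-boundary}. It suffices to prove that $P\cap X_0$ lies within bounded distance of $E_O$. Since $P\cap X_0$ contains $E\cup E'$, this contradicts $(**)$.

In case (i) there is nothing to prove. In case (ii), if $E_O$ misses $\inte X_0$, then $X_0$ lies in the closure of $H^+$ and we are done. Otherwise, by $(*)$, there is a flat slab $S$ between $E_O$ and a boundary wall of $X_0$. The directions of $H$ are tangent to $E_O$, since otherwise $P$ would contain an $n$-dimensional flat. So $S\subset P(H)=P$. As $O$ meets $X_0\setminus S$, we have $X_0\subset S\cup H^+$, and again we are done.

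Thus $X_0\subset P(H)$. Since $H\subset X_0$, property (L) shows that $X_0$ is a union of flats parallel to $H$. Therefore $X_0=\R^{n-3}\times Y^3$.
\end{proof}

\section{Proof of Theorem \ref{thm-counter} and Theorem \ref{thm-open}}

The compact examples come from Thurston's Euclidean orbifold structure on the Borromean rings, with cone singularities smoothed as in \cite{GT}. A similar arrangement of three tubes, with curvature of both signs, appears in \cite[Section 1, Example 2]{FZ1}.

\begin{proof}[Proof of Theorem \ref{thm-counter}]
Consider three families of lines in $\R^3$:
\begin{gather*}
\mathcal A_1=\{y\in\Z,\ z\in\tfrac12+\Z\},\qquad \mathcal A_2=\{z\in\Z,\ x\in\tfrac12+\Z\},\\
\mathcal A_3=\{x\in\Z,\ y\in\tfrac12+\Z\}.
\end{gather*}
The half-turns about these lines generate a crystallographic group. The quotient is $S^3$, with a Euclidean cone metric of angle $\pi$ along the Borromean rings \cite[Chapter 13]{Th}.

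The orbifold on $S^3$ with order $4$ along the same link is hyperbolic \cite{Th,HLMW}. By Selberg's lemma, it is finitely covered by a closed hyperbolic manifold $M_-$. The Euclidean cone metric pulls back to one on $M_-$, with angle $4\pi$ along a link.

The open tubes of radius $6/25$ about the lines have disjoint closures. In $M_+=S^3$ and in $M_-$, each corresponding tube is locally the product of a cone disc with a line. Replace the cone disc by a smooth rotationally symmetric disc that matches it to infinite order at the boundary. Take its curvature to be positive throughout the interior for $M_+$, and negative throughout the interior for $M_-$. We obtain smooth metrics of conullity at most two and of the required signs. Their nonflat points are exactly the points of the open tubes.

We claim that every line in $\R^3$ through $p=(\frac15,0,0)$ meets an open tube. Let $(a,b,c)$ be its direction. If $b=c=0$, it meets $\mathcal A_2$. If $b=0$ and $c\neq0$, it meets $\mathcal A_1$. If $b\neq0$, project it to the $(x,y)$-plane, where $\mathcal A_3$ becomes the set $\Z\times(\frac12+\Z)$. A line of irrational slope comes arbitrarily close to this set. Otherwise we may take $a,b$ to be coprime integers, and the distance is
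\[
\frac{\operatorname{dist}(b/5+a/2,\ \Z)}{\sqrt{a^2+b^2}} .
\]
This equals $1/5$ if $a=0$. It equals $3/(10\sqrt2)$ if $|a|=|b|=1$. It is at most $1/(2\sqrt5)$ in all other cases. These numbers are less than $6/25$, which proves the claim.

The point $p$ lies outside the closed tubes. By compactness of the set of directions, the claim holds for all points near $p$. So $M_\pm$ has a nonempty open set $U$ of flat points such that every complete geodesic through $U$ meets a nonflat point.

In a geometric graph manifold, a dense set of points lie on complete totally geodesic $(n-2)$-dimensional submanifolds along which the scalar curvature is constant. Suppose that such a submanifold of $M_\pm\times T^{n-3}$ meets $U\times T^{n-3}$. It consists of flat points, and by dimension it contains a geodesic with nonconstant projection to $M_\pm$ through a point of $U$. This is a contradiction.
\end{proof}

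Nonflat metrics with a twisting nullity line field were studied by Szab\'o \cite{Sz}. We give an explicit one with nonnegative curvature.

\begin{proof}[Proof of Theorem \ref{thm-open}]
Let $(s,\phi)$ be polar coordinates on the disc $\{s<\pi/4\}$. Put
\begin{gather*}
f=\tfrac12\sin2s,\qquad c=\sec2s-1,\\
a=\frac{3\log\sec2s+1-\cos2s}{2\sin2s},\qquad q=\frac{c'-a}{f}.
\end{gather*}
One checks that $(fa)'=f'c'-fc$. Therefore
\begin{equation}\label{eqn-ode}
c'=a+fq,\qquad a'=f'q-c .
\end{equation}
From $1-\cos2s\leq\log\sec2s\leq\frac12\tan^22s$ we get $2f\leq a\leq c'/2$, and hence $q\geq2$.

On the product of the disc with $\R$, with coordinate $t$ on $\R$, let $g=\sum_i(\theta^i)^2$, where
\[
\theta^1=t\,ds+a\,d\phi,\qquad\theta^2=tf\,d\phi-q\,ds,\qquad\theta^3=dt+c\,d\phi .
\]
The functions $f/s$, $a/s$, $q$ and $c/s^2$ are even and analytic, with $f'(0)=1$ and $a'(0)=q(0)=2$. So $g$ is an analytic metric across $s=0$.

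By \eqref{eqn-ode}, the structure equations $d\theta^i=-\sum_j\omega^i_j\wedge\theta^j$ hold with
\[
\omega^1_3=ds,\qquad\omega^2_3=f\,d\phi,\qquad\omega^2_1=f'\,d\phi .
\]
The curvature forms are $\Omega^1_3=\Omega^2_3=0$ and
\[
\Omega^1_2=3f\,ds\wedge d\phi=\frac{3}{t^2+aq/f}\,\theta^1\wedge\theta^2 .
\]
Thus the sectional curvatures lie in $[0,3/4]$, and the nullity is everywhere spanned by $\partial_t$. This line field is not parallel, since $\omega^1_3\neq0$. So $g$ is irreducible.

It remains to prove completeness. The Killing field $\partial_\phi$ preserves the coframe, so its covariant derivative is given by the matrix $\omega^i_j(\partial_\phi)$. This matrix has operator norm $(f^2+f'^2)^{1/2}\leq1$. Hence $|\partial_\phi|$ is $1$-Lipschitz. As $|\partial_\phi|\geq c$, a curve of finite length stays in a region $\{s\leq s_1\}$ with $s_1<\pi/4$. In that region the matrix
\[
\begin{pmatrix}t&a/f\\-q&t\end{pmatrix}
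\]
has uniformly bounded inverse. So $f\,d\phi$ has bounded norm there, and so does $dt=\theta^3-c\,d\phi$. The curve therefore stays in a compact set.
\end{proof}

\begin{rem}
Compactness enters Theorem \ref{thm-rank} only when the exact term in \eqref{eqn-lovelock} is discarded. We do not know whether Theorems \ref{thm-rank} and \ref{thm-split} extend to complete metrics of bounded curvature, with odd-dimensional Euclidean spaces allowed as exceptional factors. Theorem \ref{thm-open} shows that such factors do occur.
\end{rem}

\end{document}
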